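\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Extremals via a sum of squares]
{Extremals for a Fourier Restriction Inequality\\ via a Sum of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ and Shao proved that the Tomas--Stein inequality on $S^2$ has extremizers, and that nonnegative extremizing sequences are precompact. We derive both results from one elementary identity, which expresses the deficit in the sharp inequality as an average of squares. No symmetrization, spherical harmonics, refined restriction estimates, or concentration compactness are needed.
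\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a function $f$ on the unit sphere $S^2\subset\R^3$, put $\widehat{f\sigma}(\xi)=\int e^{-ix\cdot\xi}f(x)\,d\sigma(x)$, where $\sigma$ is surface measure. By a theorem of Tomas and Stein,
\begin{equation}\label{TS}
\norm{\widehat{f\sigma}}_{L^4(\R^3)}\le \mathcal R\,\norm{f}_{L^2(S^2,\sigma)}
\end{equation}
with a finite constant. We take $\mathcal R$ to be the least such constant, and abbreviate the two norms to $\norm{\cdot}_4$ and $\norm{\cdot}_2$.

\begin{definition}
A nonzero $f\in L^2(S^2)$ giving equality in \eqref{TS} is an \emph{extremizer}. A sequence $\{f_\nu\}$ in the closed unit ball of $L^2(S^2)$ is \emph{extremizing} if $\norm{\widehat{f_\nu\sigma}}_4\to\mathcal R$.
\end{definition}

The main theorem of Christ and Shao \cite{CS} is that extremizers exist. We give a short proof, which yields the theorem in the sharper form due to Foschi \cite{F15}.

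\begin{theorem}\label{thm:main}
The inequality \eqref{TS} has extremizers. In fact $\mathcal R=2\pi$, and every nonzero constant function is an extremizer.
\end{theorem}

Christ and Shao obtained existence from a stronger statement, the precompactness of nonnegative extremizing sequences. We recover that as well, with a rate.

\begin{theorem}\label{thm:compact}
If $f\ge0$ and $\norm f_2=1$, then
\begin{equation}\label{stability}
\norm{f-(4\pi)^{-1/2}}_2^2\le 1000\,\big(1-(2\pi)^{-4}\norm{\widehat{f\sigma}}_4^4\big).
\end{equation}
Consequently every nonnegative extremizing sequence converges in $L^2(S^2)$ to the constant $(4\pi)^{-1/2}$.
\end{theorem}

It follows that every extremizer has constant modulus. We do not discuss the phases of complex extremizers and extremizing sequences, which are treated in \cite{CS2}.

The proof in \cite{CS} is a concentration compactness argument, built on a refinement of \eqref{TS} from \cite{MVV} and on a comparison with the paraboloid. Frank, Lieb, and Sabin \cite{FLS} gave another proof of precompactness, which uses Tao's bilinear restriction theorem and the same comparison. Gon\c calves and Negro \cite{GN} proved an inequality like \eqref{stability}, for complex functions and with an unspecified constant; see also \cite{DY}. Precompactness is an input to their argument, whereas here it is a consequence.

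The closest earlier work, and the simplest earlier proof of existence that we know, is Foschi's \cite{F15}. He writes $\norm{\widehat{f\sigma}}_4^4$ as an integral over quadruples of points, and reduces to even $f$ by symmetrization. A geometric identity then distributes the integrand among the three ways of pairing the points, and Cauchy--Schwarz is applied to each pairing. What remains is a second extremal problem, for
\[
\iint f(x)^2f(y)^2\,|x-y|\,d\sigma(x)\,d\sigma(y),
\]
which he solves with the Funk--Hecke formula and recurrences for Legendre polynomials.

We keep the integral over quadruples, and Foschi's idea of distributing the integrand among pairings. The new ingredient is the choice of weights. The quadruples are rectangles, and for a rectangle with sides $a,b$ we use
\[
1=\frac{a^2}{a^2+b^2}+\frac{b^2}{a^2+b^2}.
\]
With these weights the kernel $|x-y|$ is replaced by a constant. The second extremal problem disappears, and so does the need to symmetrize. The sphere thus behaves like the paraboloid in \cite{F07}, where one application of Cauchy--Schwarz gives the sharp constant.

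\section{Outline of the proof and definitions}

This section fixes the notation and states the intermediate results. Steps 1 and 2 prove Theorem~\ref{thm:main}. Steps 3 and 4 are needed only for Theorem~\ref{thm:compact}.

Let $\mu=\sigma/4\pi$, let $\norm f$ be the norm in $L^2(\mu)$, and let $\iint$ denote integration against $\mu\times\mu$. All functions are taken to be Borel, and groups of rotations carry Haar probability measure. We use Archimedes' theorem in the following form. If $t$ is uniformly distributed on $S^2$, then each coordinate $t_j$ is uniform on $[-1,1]$, and the polar angle of the other two coordinates is uniform and independent of $t_j$.

For $x,y\in S^2$ and a function $G$ on $S^2\times S^2$, write
\[
u=\tfrac12|x+y|,\qquad v=\tfrac12|x-y|,\qquad
[G](x,y)=\int_{SO(3)}G(Rx,Ry)\,dR .
\]
Then $u^2+v^2=1$. Pairs with the same inner product differ by a rotation, so $[G]$ may be viewed as a function of $u$ alone, or of $v$ alone. Since $x\cdot y=2u^2-1=1-2v^2$ is uniform on $[-1,1]$ under $\mu\times\mu$,
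\begin{equation}\label{pairs}
\iint G=\int_0^1[G]_{u=r}\,2r\,dr=\int_0^1[G]_{v=r}\,2r\,dr
\end{equation}
whenever $G$ is nonnegative or integrable.

\medskip\noindent{\bf Step 1.}
The $L^4$ norm is an average over rectangles inscribed in $S^2$.

\begin{definition}
Choose $t\in S^2$ and $R\in SO(3)$ uniformly and independently, and let $\E$ denote expectation. The \emph{random rectangle} has vertices
\begin{align*}
x_1&=R(t_1,t_2,t_3), & x_2&=R(-t_1,t_2,t_3),\\
x_4&=R(t_1,-t_2,t_3), & x_3&=R(-t_1,-t_2,t_3).
\end{align*}
For $f\ge0$ put $Q(f)=\E\, f(x_1)f(x_2)f(x_3)f(x_4)$.
\end{definition}

\begin{lemma}\label{lemma:rectangles}
For every nonzero $f\in L^2(S^2)$,
\[
\frac{\norm{\widehat{f\sigma}}_4^4}{\norm f_2^4}\le(2\pi)^4\,\frac{Q(|f|)}{\norm f^4},
\]
with equality if $f\ge0$.
\end{lemma}

\medskip\noindent{\bf Step 2.}
In Steps 2--4 we assume that $f\ge0$ and $\norm f=1$, and we write
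\[
F(x,y)=f(x)f(y),\qquad \delta=1-Q(f).
\]
The product $f(x_1)f(x_2)f(x_3)f(x_4)$ factors as $A_jB_j$ in three ways, along either pair of opposite sides or along the diagonals:
\begin{align*}
A_1&=F(x_1,x_2), & A_2&=F(x_1,x_4), & A_3&=F(x_1,x_3),\\
B_1&=F(x_4,x_3), & B_2&=F(x_2,x_3), & B_3&=F(x_4,x_2).
\end{align*}

\begin{proposition}\label{prop:identity}
For any distinct $j,k\in\{1,2,3\}$,
\begin{equation}\label{identity}
2\delta=\E\,\frac{t_j^2(A_j-B_j)^2+t_k^2(A_k-B_k)^2}{t_j^2+t_k^2}.
\end{equation}
\end{proposition}

Hence $Q(f)\le1=Q(1)$. By Lemma~\ref{lemma:rectangles}, this proves Theorem~\ref{thm:main}.

\medskip\noindent{\bf Step 3.}
If $\delta$ is small, then \eqref{identity} says that $F(x,y)$ changes little when the pair $(x,y)$ is rotated about $x+y$ or about $x-y$. These two axes are perpendicular, so $F$ changes little under any rotation.

\begin{lemma}\label{lemma:rotation}
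$\displaystyle\iint\min(u,v)\,\big(F^2-[F]^2\big)\le40\,\delta$.
\end{lemma}

\medskip\noindent{\bf Step 4.}
The weight $\min(u,v)$ vanishes when $y=\pm x$, so concentration of $f$ at a point or at two antipodal points must still be excluded. Foschi's weights $t_j^2$ accomplish this, and lead to the following bound.

\begin{proposition}\label{prop:mean}
The mean $m=\int f\,d\mu$ satisfies $1-m^2\le488\,\delta$.
\end{proposition}

\medskip\noindent{\bf Conclusion.}
Since $0\le m\le1$, we have $\norm{f-1}^2=2(1-m)\le976\,\delta$. By Lemma~\ref{lemma:rectangles}, this gives \eqref{stability} after the change of normalization from $\mu$ to $\sigma$. Any extremizing sequence has $\norm{f_\nu}_2\to1$ by \eqref{TS}. Applying \eqref{stability} to $f_\nu/\norm{f_\nu}_2$ finishes the proof of Theorem~\ref{thm:compact}.

\section{Step 1: Rectangles}

\begin{proof}[Proof of Lemma~\ref{lemma:rectangles}]
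This is the usual Plancherel computation, as in \cite{CS,F15}, in coordinates suited to Step 2. For $n\in S^2$ and $|r|\le1$, put $s=(1-r^2)^{1/2}$, and let $M(r,n)$ be the mean of $f(rn+se)f(rn-se)$ over unit vectors $e\perp n$. For bounded continuous $\psi$, \eqref{pairs} gives
\[
\int\psi\,d(f\sigma*f\sigma)=16\pi^2\int_0^1\!\int_{S^2}\psi(2rn)M(r,n)\,d\mu(n)\,2r\,dr .
\]
In the coordinates $z=2rn$, Lebesgue measure is $32\pi r^2\,dr\,d\mu(n)$. So $f\sigma*f\sigma$ has density $\pi M(r,n)/r$ on the ball $|z|\le2$, and by Plancherel's theorem
\[
\norm{\widehat{f\sigma}}_4^4=(2\pi)^3\norm{f\sigma*f\sigma}_{L^2(\R^3)}^2
=(2\pi)^4(4\pi)^2\int_0^1\!\int_{S^2}|M(r,n)|^2\,d\mu(n)\,dr ,
\]
the value $+\infty$ being allowed for the moment. Replacing $f$ by $|f|$ does not decrease $|M|$, and $\norm f_2^4=(4\pi)^2\norm f^4$. It remains to show that the last double integral equals $Q(f)$ when $f\ge0$.

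Write $t=(s\cos\varphi,s\sin\varphi,r)$, $n=R(0,0,1)$, and $e_\theta=R(\cos\theta,\sin\theta,0)$. The vertices of the random rectangle are $rn\pm se_{\varphi}$ and $rn\pm se_{-\varphi}$. Multiply $R$ on the right by a rotation about the third axis through an independent uniform angle $\theta$. This preserves $n$ and the law of $R$. It replaces the angles $\pm\varphi$ by $\theta\pm\varphi$, which are independent and uniform modulo $2\pi$. Averaging over these two angles gives $Q(f)=\E\,M(r,n)^2$. Here $r\in[-1,1]$ and $n\in S^2$ are independent and uniform, and $M(-r,-n)=M(r,n)$, so this is the required integral.
\end{proof}

\section{Step 2: The sum of squares}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
Set $d_1=d_2=v$ and $d_3=u$. The pairs of vertices appearing in $A_j$ and $B_j$ both have $d_j=|t_j|$. Therefore, for fixed $t$,
\begin{equation}\label{conditional}
\int A_j^2\,dR=\int B_j^2\,dR=[F^2]_{d_j=|t_j|}.
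\end{equation}
Let $w_{jk}=t_j^2/(t_j^2+t_k^2)$. For $0<r<1$, the mean of $w_{jk}$ over either of the circles $t_j=\pm r$ is
\begin{equation}\label{key}
\frac2\pi\int_0^{\pi/2}\frac{r^2\,d\varphi}{r^2+(1-r^2)\cos^2\varphi}
=\frac2\pi\int_0^\infty\frac{r\,d\tau}{1+\tau^2}=r,
\end{equation}
where $\tau=r\tan\varphi$. This is exactly half the density in \eqref{pairs}. Since $|t_j|$ is uniform on $[0,1]$,
\[
\E\,w_{jk}A_j^2=\E\,w_{jk}B_j^2=\int_0^1[F^2]_{d_j=r}\,r\,dr=\frac12\iint F^2=\frac12 .
\]
Now expand the right-hand side of \eqref{identity}. The four square terms contribute $\frac12$ each. Because $w_{jk}+w_{kj}=1$ and $A_jB_j=A_kB_k$, the cross terms contribute $-2Q(f)$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\section{Step 3: Approximate rotation invariance}

We use the standard principle that near invariance under two subgroups passes to products of boundedly many of their elements. For the paraboloid, extremizers were characterized through rotation invariance of $f\otimes f$ by Hundertmark and Zharnitsky \cite{HZ}.

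\begin{proof}[Proof of Lemma~\ref{lemma:rotation}]
For $y\ne\pm x$, let $K_\pm\subset SO(3)$ be the group of rotations about the vector $x\pm y$, and put
\[
D_\pm(x,y)=\int_{K_\pm}\big(F(x,y)-F(\rho x,\rho y)\big)^2\,d\rho .
\]
If $t=(s\cos\varphi,s\sin\varphi,t_3)$, then $(x_4,x_2)$ is the image of $(x_1,x_3)$ under rotation through $2\varphi$ about $x_1+x_3$, in a sense determined by the sign of $t_3$. Averaging $(A_3-B_3)^2$ over $R$ and then over $\varphi$ therefore gives $[D_+]_{u=|t_3|}$. Likewise, if $t=(t_1,s\sin\varphi,s\cos\varphi)$, then $(x_4,x_3)$ is the image of $(x_1,x_2)$ under rotation through $2\varphi$ about $x_1-x_2$, and $(A_1-B_1)^2$ averages to $[D_-]_{v=|t_1|}$. By \eqref{pairs}, and then by \eqref{identity} and $t_1^2+t_3^2\le1$,
\begin{equation}\label{twoaxes}
\iint(uD_++vD_-)=2\,\E\big(t_3^2(A_3-B_3)^2+t_1^2(A_1-B_1)^2\big)\le4\delta .
\end{equation}

Fix a pair with $y\ne\pm x$ and $[F^2](x,y)<\infty$; almost every pair qualifies. Let $H(R)=F(Rx,Ry)$, and for $S\in SO(3)$ define
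\[
\ell(S)=\Big(\int\big(H(R)-H(RS)\big)^2\,dR\Big)^{1/2}.
\]
By invariance of Haar measure, $\ell(SS')\le\ell(S)+\ell(S')$. Since $RK_\pm R^{-1}$ is the group of rotations about $Rx\pm Ry$, we have $\int_{K_\pm}\ell^2\,d\rho=[D_\pm]$. For $S\in K_\pm$, average the inequality $\ell(S)\le\ell(S\rho)+\ell(\rho^{-1})$ over $\rho\in K_\pm$ to obtain
\[
\ell(S)\le2[D_\pm]^{1/2}.
\]
The vectors $x+y$ and $x-y$ are orthogonal, so $SO(3)=K_+K_-K_+$ (Euler angles). Thus for every $S\in SO(3)$,
\[
\ell(S)^2\le\big(4[D_+]^{1/2}+2[D_-]^{1/2}\big)^2\le20\big([D_+]+[D_-]\big).
\]
The variance of $H$ is therefore
\[
[F^2]-[F]^2=\frac12\int\ell(S)^2\,dS\le10\big([D_+]+[D_-]\big).
\]
Multiply by $\min(u,v)$ and integrate. Against a rotation invariant weight, $G$ and $[G]$ have the same integral, so \eqref{twoaxes} gives the lemma.
\end{proof}

\section{Step 4: Near-extremals are nearly constant}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
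We begin with the estimate of \cite{F15}, taken without symmetrization; in our coordinates, Foschi's geometric identity reads $t_1^2+t_2^2+t_3^2=1$. From $2A_jB_j\le A_j^2+B_j^2$, \eqref{conditional}, and \eqref{pairs},
\[
1-\delta=\sum_{j=1}^3\E\,t_j^2A_jB_j
\le\sum_{j=1}^3\int_0^1[F^2]_{d_j=r}\,r^2\,dr
=\iint\big(v+\tfrac12u\big)F^2 .
\]
Introduce the weight
\[
\kappa=v(1-v)+\tfrac12u(1-u),
\]
so that $v+\frac12u=\kappa+\frac34-\frac14\,x\cdot y$. We have $\iint\kappa=\frac14$ by \eqref{pairs}, and $\iint(x\cdot y)F^2=\big|\int xf^2\,d\mu\big|^2\ge0$. Hence $1-\delta\le\frac34+\iint\kappa F^2$, that is,
\begin{equation}\label{spread}
\iint\kappa\,(1-F^2)\le\delta .
\end{equation}

The relations $\frac12u^2\le1-v\le u^2$, $\frac12v^2\le1-u\le v^2$, and $4u^2v^2=1-(x\cdot y)^2$ give
\begin{equation}\label{kappa}
\tfrac3{16}\big(1-(x\cdot y)^2\big)=\tfrac34u^2v^2\le\kappa\le\tfrac32\min(u,v).
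\end{equation}
Since $[F^2]\ge[F]^2$, the upper bound and Lemma~\ref{lemma:rotation} yield
\[
\iint\kappa\,\big(F^2-[F]^2\big)=\iint\kappa\,\big([F^2]-[F]^2\big)\le60\,\delta .
\]
Adding \eqref{spread}, we obtain $\iint\kappa\,(1-[F]^2)\le61\,\delta$.

Both $Rx$ and $Ry$ are uniformly distributed, so Cauchy--Schwarz gives $0\le[F]\le\norm f^2=1$. Thus $1-[F]^2\ge1-[F]\ge0$, and the lower bound in \eqref{kappa} implies
\begin{align*}
61\,\delta&\ge\frac3{16}\iint\big(1-(x\cdot y)^2\big)\big(1-[F]\big)\\
&=\frac3{16}\Big(\frac23-m^2+\iint(x\cdot y)^2F\Big).
\end{align*}
The last integral is the sum of the squares of the entries of the $3\times3$ matrix $\int xx^{T}f(x)\,d\mu(x)$. That matrix has trace $m$, so the sum is at least $m^2/3$. We conclude that $61\,\delta\ge\frac18(1-m^2)$.
\end{proof}

\end{document}
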